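# Extremal transitions in arbitrary blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any smooth projective variety and $\tilde X$ its blow-up along any smooth centre. We compare the genus-zero Gromov–Witten theories of nef complete intersections $Z\subset X$ and $\tilde Z\subset\tilde X$ related by an extremal transition. After a mirror transformation, the big ambient quantum $D$-module of $\tilde Z$ is rational in the extremal variable, and it has that of $Z$ as a subquotient at infinity. This removes the toric and hypersurface hypotheses from the theorem of Mi and Shoemaker for smooth varieties. We also prove a sharper statement with no mirror map: as the extremal Novikov variable tends to $1$, the invariants, quantum products and $\Gamma$-integral flat sections of $\tilde Z$ attached to classes from $X$ converge to those of $Z$.

## 1. Introduction

### 1.1 Setting

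Let $X$ be a smooth complex projective variety and $i:V\hookrightarrow X$ a smooth connected subvariety of codimension $r\ge2$. Let $\pi:\tilde X\to X$ be the blow-up, $j:E\hookrightarrow\tilde X$ the exceptional divisor, and $h=-[E]$. Fix line bundles $L_1,\dots,L_n$ on $X$ and integers $m_a\ge0$. Put $\tilde L_a=\pi^*L_a(-m_aE)$, $\ell_a=c_1(L_a)$ and $\tilde\ell_a=c_1(\tilde L_a)$. We assume throughout:

$$m_1+\dots+m_n=r-1,\qquad\text{all }L_a\text{ and }\tilde L_a\text{ are nef.}\tag{H}$$

Let $Z\subset X$ and $\tilde Z\subset\tilde X$ be the zero loci of transverse sections of $\bigoplus L_a$ and $\bigoplus\tilde L_a$. By (H),

$$c_1(\tilde X)-\sum\tilde\ell_a=\pi^*\Big(c_1(X)-\sum\ell_a\Big).\tag{1.1}$$

A section of $\tilde L_a$ is a section of $L_a$ vanishing to order $m_a$ along $V$. For globally generated bundles and general sections, the equations of $\tilde Z$ therefore cut out a degeneration $\bar Z\subset X$ of $Z$, and $\tilde Z\to\bar Z$ is a crepant resolution by (1.1). This is the extremal transition.

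### 1.2 Previous results

Li and Ruan [LR] treated conifold transitions of threefolds; see also [LLW]. Further examples are due to Iritani–Xiao [IX] and Mi [Mi].

In arbitrary dimension, the best result I know is that of Mi and Shoemaker [MS]. They take $n=1$, $X$ toric (possibly a stack) and $V$ torus-invariant. They show that the ambient quantum $D$-module of $\tilde Z$, pulled back by a mirror map, continues analytically in one variable. Its monodromy-invariant part at infinity has the ambient quantum $D$-module of $Z$ as a subquotient, compatibly with pairings and integral structures. Their proof rests on the toric crepant transformation theorem [CIJ].

For threefolds, Lee, Wang and Wang [LWW] treat the transitions that contract a divisor to a point. They obtain the invariants of the smoothing as limits, regularized if necessary, of analytically continued series of the resolution. In degrees $1,2,3,4,7$ no regularization is needed and the extremal Novikov variable tends to $1$. They announce extensions to some higher-dimensional contractions to a point, and defer contractions onto a rational curve. Theorem A(1) below has the same form as their result.

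### 1.3 Quantum $D$-modules

We write $H(Y)$ for even cohomology with complex coefficients, graded by complex degree. Let $e=\prod\ell_a$ and $\langle u,v\rangle=\int_Xu(-z)v(z)\,e$.

The non-equivariant limit of the Euler-twisted theory of $(X,\bigoplus L_a)$ gives a commutative associative product $\star_\tau$ on $H(X)[[Q,\tau]]$ with unit $1$. It also gives an operator $M(\tau)\in\operatorname{End}H(X)[z^{-1}][[Q,\tau]]$ with

$$M=1+O(z^{-1}),\qquad M1=1+\tau/z+O(z^{-2}),\qquad z\partial_\xi M=M\circ(\xi\star_\tau).$$

The operator $M$ is homogeneous, satisfies the divisor equation and preserves $\langle\,,\rangle$. The series $\langle\alpha_1\star_\tau\alpha_2,\alpha_3\rangle$ generates the genus-zero invariants of $Z$ with insertions from $X$, summed over curve classes with the same image in $X$. See [CG], [KKP] and [I2, §2].

The *twisted quantum connection* is $\nabla=d+z^{-1}\star$. Its $z$-direction is determined by the grading. All our maps are homogeneous, so we do not mention this direction again.

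The quotient by the radical $K=\ker(e\,\cup)$ is the *ambient quantum $D$-module* of $Z$. If the Poincaré pairing is nondegenerate on the image of $H(X)\to H(Z)$, as assumed in [MS], then $H(X)/K$ is that image.

Let $\Gamma_X=\prod\Gamma(1+\delta_k)$ and $\Gamma_X^*=\prod\Gamma(1-\delta_k)$, where the $\delta_k$ are the Chern roots of $TX$. Put $\Gamma_Z=\Gamma_X/\prod\Gamma(1+\ell_a)$. For $F$ in the topological $K$-group $K^0(X)$, the integral flat section of [I1] is

$$\mathfrak s(F)(\tau)=M(\tau)^{-1}z^{-\deg}z^{c_1(X)-\sum\ell_a}\big(\Gamma_Z\,(2\pi\mathrm i)^{\deg}\operatorname{ch}F\big).$$

We suppress a normalizing constant and the usual factor in $\log Q$, which are the same for $Z$ and $\tilde Z$.

The corresponding objects on $\tilde X$ carry a tilde, and their parameter is $\sigma\in H(\tilde X)$. We write the Novikov monomial of a class $\tilde\beta$ as $Q^{\pi_*\tilde\beta}y^{h\cdot\tilde\beta}$, and we include the left factor $y^{h/z}$ in $\tilde M(\sigma)$. By (H), $\deg y=0$, and the coefficient of each monomial in $Q,\sigma$ of $y^{-h/z}\tilde M$ is a Laurent series in $y$.

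### 1.4 Results

**Theorem A.** *There are $\epsilon>0$ and a finite set $\Sigma\subset(0,1)$, depending only on the $m_a$, with the following property. Every coefficient of $y^{-h/z}\tilde M(\sigma)$ and of $\tilde\star_\sigma$ converges for $0<|y|<\epsilon$, and continues meromorphically along $(0,1)$ with poles only in $\Sigma$. As $y\to1^-$, the following limits hold coefficientwise in $Q,\tau,z$.*

1. *For $\alpha_1,\dots,\alpha_k\in H(X)$, with $k\ge3$ or $\beta\neq0$,*
$$\sum_{\pi_*\tilde\beta=\beta}\langle\pi^*\alpha_1,\dots,\pi^*\alpha_k\rangle^{\tilde Z}_{0,k,\tilde\beta}\;y^{h\cdot\tilde\beta}\longrightarrow\langle\alpha_1,\dots,\alpha_k\rangle^Z_{0,k,\beta}.$$
2. $\pi^*\alpha\;\tilde\star_{\pi^*\tau}\;\pi^*\alpha'\longrightarrow\pi^*(\alpha\star_\tau\alpha')$ *for $\alpha,\alpha'\in H(X)$.*
3. $\tilde{\mathfrak s}(\pi^*F)(\pi^*\tau)\longrightarrow\pi^*\mathfrak s(F)(\tau)$ *for $F\in K^0(X)$.*

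For the global structure, introduce a coordinate $q$ by

$$\log y=t(q)=\log q+\sum_{d\ge1}\frac{\prod_a(m_ad)!}{d\,(d!)^{r-1}}(-q)^d .$$

We will see that $q\mapsto y$ maps $(0,\infty)$ diffeomorphically onto $(0,1)$. Put

$$x=1/q,\qquad C=\prod_{m_a>0}m_a^{m_a},\qquad\mathcal O=\mathbb C[x,(x+C)^{-1}]\subset\mathcal K=\mathbb C((q)).$$

Define $U:H(X)\to H(\tilde X)[z^{-1}]$ by $U\alpha=\pi^*\alpha\cup z^{-\deg}(\Gamma_{\tilde Z}/\pi^*\Gamma_Z)$. By (1.1),

$$\tilde M\,\tilde{\mathfrak s}(\pi^*F)=UM\,\mathfrak s(F).\tag{1.2}$$

**Theorem B.** *There are an invertible formal change of variables $\sigma=\sigma(s)$ of $H(\tilde X)$ over $\mathcal K[[Q]]$, and a gauge transformation $R$ invertible over $\mathcal K[z][[Q,s]]$, such that $\nabla^B=R^{-1}\circ\sigma^*\tilde\nabla\circ R$ has the following properties.*

1. *The matrices of $z\nabla^B$ along $q\partial_q$, $Q\partial_Q$ and $\partial_s$, and the matrix of the pairing $\langle R\,\cdot,R\,\cdot\rangle$, have entries in $\mathcal O[z][[Q,s]]$. So $\nabla^B$ is rational in $q$, singular only at $q=0,-1/C,\infty$, and logarithmic at $x=0$.*
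2. *At $x=0$, the map $\pi_*$ sends $\nabla^B$ onto the twisted quantum connection of $X$ at $\tau=\pi_*s$. After inverting $z$, its kernel is the image of the residue.*
3. *The flat section $R^{-1}\tilde M(\sigma)^{-1}\zeta$, continued along $q>0$, is holomorphic at $x=0$ if and only if $\zeta=U\xi$ for some $\xi\in H(X)[z^{\pm1}]$. In that case $\pi_*$ sends its value at $x=0$ to $M(\pi_*s)^{-1}\xi$.*

This gives the conclusion of [MS] for all $(X,V)$.

**Corollary C.** *The pulled-back ambient quantum $D$-module of $\tilde Z$ continues to a neighbourhood of $q=\infty$, and the integral sections $\tilde{\mathfrak s}(\pi^*F)$ are monodromy invariant there. Their limits at $q=\infty$ span a $D$-module whose fibre $\mathcal N$ is the image of $\pi^*H(X)$ in $H(\tilde X)/\tilde K$. The quotient of $\mathcal N$ by the radical of its pairing is the ambient quantum $D$-module of $Z$. This identification preserves pairings and sends $\tilde{\mathfrak s}(\pi^*F)$ to $\mathfrak s(F)$.*

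**What is new.** The pair $(X,V)$ is arbitrary. It needs no torus action, $V$ need not be a complete intersection, and its normal bundle need not split. Complete intersections replace hypersurfaces. Even for toric manifolds, Theorem A and the rationality in Theorem B go beyond [MS], and they hold for big quantum cohomology.

Every $(X,V)$ gives examples: take $L_a=L^{m_a}$ with $L$ and $\mathcal I_V\otimes L$ globally generated. Non-toric Calabi–Yau examples include:

- quintic threefolds double along a rational normal quartic or an elliptic normal quintic;
- sextic fourfolds double along the Veronese surface;
- anticanonical fivefolds in $\mathrm{Gr}(2,5)$ with a point of multiplicity five.

**What is not covered.** We work with varieties and ordinary blow-ups, so the stacky and weighted cases of [MS] are not reproved. Threefold transitions in [LWW] that do not arise as in §1.1 are also outside our scope.

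**Method.** The main external input is Iritani's Fourier transform for blow-ups [I3], recalled as Theorem 4.1. We show that each of its coefficients is a *finite* combination of explicit hypergeometric series (Lemma 4.2). All analytic questions then reduce to one hypergeometric matrix. We study that matrix by Mellin–Barnes integrals, as in [BH] and [CIJ], and by a Wronskian estimate that controls the mirror transformation at infinity.

## 2. Two formal lemmas

For $d\in\mathbb Z$ put $[w]_d=\prod_{c\le d}(w+cz)\big/\prod_{c\le0}(w+cz)$. Then $[w]_{d+k}=[w]_d[w+dz]_k$.

**Lemma 2.1 (Birkhoff factorization).** *Let $B$ be a commutative $\mathbb C$-algebra. Let $G$ be a formal series, in Novikov variables and parameters, of matrices over $B[z^{\pm1}]$, whose constant term is invertible over $B[z]$. Then $G=G_-G_+$ uniquely, where $G_-=1+O(z^{-1})$ has constant term $1$ and $G_+$ has coefficients over $B[z]$. If $G'$ is another such series and $pG=G'p'$ for constant linear maps $p,p'$, then $pG_-=G'_-p$ and $pG_+=G'_+p'$.*

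*Proof.* Solve order by order. For the last claim, $(G'_-)^{-1}pG_-=G'_+p'G_+^{-1}$. The left side is $p+O(z^{-1})$ and the right side is polynomial in $z$, so both equal $p$. ∎

Let $Y$ be smooth projective, with nef line bundles of classes $\ell_a$. Work over the completed algebra of a monoid $\mathcal C$, with monomials $S^\gamma$ and maximal ideal $\mathfrak m$. Assume the Novikov ring maps to it by a local homomorphism $Q^\beta\mapsto S^{\iota(\beta)}$.

A series *lies on the twisted cone* if it equals $M(\sigma)v$ with $\sigma\in\mathfrak mH(Y)$ and $v\in1+\mathfrak mH(Y)[z]$. The *untwisted cone* is the case with no line bundles. The pair $(\sigma,v)$ is determined recursively by the coefficients of $z^k$, $k\ge-1$, of the series.

If $J=\sum Q^\beta J_\beta(\tau)$ is the untwisted $J$-function, the quantum Lefschetz theorem [CG, Theorem 2] says that

$$I_Y^{\rm tw}(\tau)=\sum_\beta Q^\beta J_\beta(\tau)\prod_a[\ell_a]_{\ell_a\cdot\beta}$$

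lies on the twisted cone. We need a variant. The flow argument in its proof comes from [CG] and [CCIT].

**Lemma 2.2.** *Let $n_a:\mathcal C\to\mathbb Z_{\ge0}$ be additive, with $n_a(\iota\beta)=\ell_a\cdot\beta$. If $\sum I_\gamma S^\gamma$ lies on the untwisted cone, then $\sum I_\gamma S^\gamma\prod_a[\ell_a]_{n_a(\gamma)}$ lies on the twisted cone.*

*Proof.* Write the given series as $\sum_kv^kz\partial_kJ(\sigma)$, and for now keep $Q$ independent of $S$. Obtain $\sigma_u,v_u$ from $\sigma,v$ by $S^\gamma\mapsto S^\gamma\prod u_a^{n_a(\gamma)}$. Then

$$\mathbf F=\sum_kv_u^k\,z\partial_kI_Y^{\rm tw}(\tau+\sigma_u)$$

lies on the twisted cone. Put

$$\mathcal P=-\sum_a(z\partial_{\ell_a}+z)\log(1-z\partial_{u_a}),\qquad\mathbf F_\varepsilon=e^{\varepsilon\mathcal P/z}\mathbf F,$$

where $\partial_{\ell_a}$ differentiates in $\tau$. Each coefficient of $\mathbf F_\varepsilon$ in $Q,S,\tau$ is polynomial in $u$ and $\varepsilon$.

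We claim that $\mathbf F_\varepsilon$ lies on the twisted cone. Suppose $\mathbf F_\varepsilon=M(\sigma')v'+\varepsilon^k\xi+O(\varepsilon^{k+1})$ with $k\ge1$. The operator $z\partial_\varepsilon-\mathcal P$ kills $\mathbf F_\varepsilon$ and preserves the module $M(\sigma')H(Y)[z]$. Hence $z\xi$ belongs to this module at $\varepsilon=0$.

Changing $(\sigma',v')$ by $\varepsilon^k(\sigma_1,v_1)$ changes $M(\sigma')v'$ by $\varepsilon^kM(\sigma')(\sigma_1\star v'/z+v_1)$ to leading order. Since $v'\equiv1$, this can absorb $\xi$. The claim follows by induction.

The recursion determining $(\sigma',v')$ shows that their coefficients are polynomial in $\varepsilon$ and $u$. So we may set $\varepsilon=1$, $u=0$ and $\tau=0$. This replaces $u_a^k$ by $[z\partial_{\ell_a}]_k$. By the divisor equation, that operator acts on the $Q^\beta$-term as $[\ell_a+(\ell_a\cdot\beta)z]_k$. Substituting $Q^\beta=S^{\iota\beta}$ gives the required series. ∎

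## 3. The extremal hypergeometric system

### 3.1 The cohomology of the blow-up

Let $\nu_1,\dots,\nu_r$ be the Chern roots of the normal bundle of $V$, and put $e_V(\lambda)=\prod(\lambda+\nu_k)$. Then $H(E)=H(V)[h]/(e_V(h))$. Define the ring

$$A=\{(\alpha,b)\in H(X)\times H(V)[\lambda]:\ b(0)=\alpha|_V\}.$$

It contains $H(X)$ and the element $\lambda=(0,\lambda)$. Put

$$\rho(\alpha,b)=\alpha,\qquad\kappa(\alpha,b)=\pi^*\alpha-j_*\frac{b(h)-b(0)}{h}.$$

These maps extend to the ring $A^\wedge$, in which we allow coefficients in $\mathbb C[z^{\pm1}]$ and power series in $\lambda$. The self-intersection formula and the key formula for blow-ups give

$$j^*\kappa(\alpha,b)=b(h),\qquad\kappa\big(i_*b(0),\,b\,e_V\big)=0.\tag{3.1}$$

The projective bundle formula gives

$$\int_{\tilde X}\kappa(\alpha,b)=\int_X\alpha+\operatorname*{Res}_{\lambda=0}\int_V\frac{b(\lambda)}{-\lambda\,e_V(\lambda)}.\tag{3.2}$$

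Functions of nilpotent classes are always expanded in those classes.

Let $W=\mathrm{Bl}_{V\times0}(X\times\mathbb P^1)$, with exceptional divisor $\mathcal E$ and the $\mathbb C^*$-action coming from $\mathbb P^1$. Its fixed components are $X_\infty=X\times\infty$, a copy of $V$, and $\tilde X$. Choose the sign of the equivariant parameter $\lambda$ so that their normal bundles have Euler classes $\lambda$, $-\lambda e_V(\lambda)$ and $h-\lambda$.

For $\omega\in H_{\mathbb C^*}(W)$ put $\bar\omega=(\omega|_{X_\infty,\lambda=0},\,\omega|_V)\in A$. Then $\kappa(\bar\omega)=\omega|_{\tilde X,\lambda=h}$, which is the Kirwan map. Indeed, both sides are $H(X)[\lambda]$-linear, with $\lambda$ acting as $h$. They agree on the generators $1$, $[X_\infty]$ and the push-forwards from $\mathcal E$ of the classes $b[\mathcal E]^k$ with $b\in H(V)$.

Since $\omega\mapsto\bar\omega$ is a surjective ring map, $\kappa$ is a ring map. Applying it to $TW$ gives, for any multiplicative class $\mathbf c$ with $\mathbf c(0)=1$,

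$$\mathbf c(T\tilde X)=\kappa\Big(\mathbf c(TX),\ \mathbf c(TV)\,\mathbf c(-\lambda)\prod_k\mathbf c(\lambda+\nu_k)\Big).\tag{3.3}$$

Write $H(\tilde X)=\bigoplus_{p=0}^{r-1}H_p$, where $H_0=\pi^*H(X)$ and $H_p=j_*(h^{p-1}H(V))$ for $p\geq1$. The projection to $H_0$ is $\pi^*\pi_*$.

Give a homogeneous element of $H_p$ the *weight* $\deg-p$. For homogeneous $b\in H(V)$, the class $j_*(bh^k)$ has weight $\deg b$ if $k\le r-2$. If $k\ge r-1$, all its components have larger weight, for degree reasons.

Let $A_{<r}\subset A$ be the subspace with $\deg_\lambda b<r$. Then $\kappa:A_{<r}\to H(\tilde X)$ is bijective, and $\pi_*\kappa=\rho$ on $A_{<r}$. Since $\prod(\ell_a+m_a\lambda)\in A_{<r}$,

$$\pi_*\tilde e=e.\tag{3.4}$$

### 3.2 The series $\mathcal F$

Put

$$T_d(\lambda)=\frac1{[-\lambda]_{-d}\prod_k[\lambda+\nu_k]_d},\qquad\text{so that}\quad T_{d+k}(\lambda)=T_d(\lambda)T_k(\lambda+dz).$$

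In $H(V)[z^{\pm1}][[\lambda]]$, the element $T_d$ is $\lambda$ times a unit if $d>0$, and $e_V(\lambda)$ times a unit if $d<0$.

For $P=(\alpha,b)\in A[z^{\pm1}]$, define $P^{(d)}\in A^\wedge$ to have second component $T_d(\lambda)b(\lambda+dz)$. Its first component is $\alpha$ for $d=0$ and $0$ for $d>0$. For $d<0$, write the second component as $b'e_V$ and take the first to be $i_*b'(0)$. Then $\kappa(P^{(d)})=0$ for $d<0$, by (3.1). Define

$$\mathcal F^0(P)=\sum_{d\ge0}q^d\kappa(P^{(d)}),\qquad\mathcal F(P)=q^{h/z}\sum_{d\ge0}q^d\kappa(P^{(d)})\prod_a[\tilde\ell_a]_{m_ad}.$$

For $d\geq1$ we have explicitly

$$\kappa(P^{(d)})=j_*\Big(b(h+dz)\prod_{c=1}^{d-1}(-h-cz)\Big/\prod_{c=1}^de_V(h+cz)\Big).$$

It follows that

$$zq\partial_q\mathcal F(P)=\mathcal F(\lambda P),\qquad\pi^*\alpha\cup\mathcal F(P)=\mathcal F(\alpha P),\qquad\mathcal F(1)=1+\frac{t(q)h}z+O(z^{-2}).\tag{3.5}$$

Factor

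$$\Pi(\lambda):=\prod_a[\ell_a|_V+m_a\lambda]_{m_a}=C\prod_{p=1}^{r-1}(\lambda+\eta_p+f_pz).$$

Here the $\eta_p$ are divisor classes on $V$, and $0<f_1\le\dots\le f_{r-1}=1$ are the fractions $c/m_a$ with $1\le c\le m_a$. Set $f_0=0$ and $N_p=-\lambda\prod_{1\le k<p}(\lambda+\eta_k+f_kz)$.

Define a $\mathbb C[z]$-linear isomorphism $H(\tilde X)[z]\to A_{<r}[z]$, $\xi\mapsto\hat\xi$, by

$$\pi^*\alpha\mapsto\alpha,\qquad j_*(bh^{p-1})\mapsto(0,bN_p).$$

It satisfies $\rho(\hat\xi)=\pi_*\xi$. Our basic matrix is $\Phi(q)$, defined by $\Phi\xi=\mathcal F(\hat\xi)$. It is homogeneous of degree $0$, with $\deg q=0$. It is invertible, because $q^{-h/z}\Phi$ is invertible at $q=0$.

**Lemma 3.1.** *Let $P,P'\in A[z]$.*

1. *The vector $\operatorname{red}P:=\Phi^{-1}\mathcal F(P)$ lies in $H(\tilde X)\otimes\mathcal O[z]$, and $\pi_*\operatorname{red}P|_{x=0}=\rho(P)$.*
2. *$\langle\mathcal F(P),\mathcal F(P')\rangle\in\mathcal O[z]$.*

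*Proof.* (1) For $b\in H(V)[\lambda,z]$, comparing coefficients of $q^d$ gives

$$\mathcal F\big(i_*b(0),\,be_V\big)=q\,\mathcal F\big(0,\,-\lambda\,b(\lambda+z)\Pi(\lambda)\big).$$

So the $\mathcal O$-linear extension of $\mathcal F$ kills

$$\big(x\,i_*b(0),\ \ x\,be_V+\lambda\,b(\lambda+z)\Pi\big).\tag{3.6}$$

For $b=b_0\lambda^k$, the leading term of (3.6) is $(x+C)b_0\lambda^{k+r}$. Division by these elements reduces $P$ to $A_{<r}\otimes\mathcal O[z]$. It does not change the first component modulo $x$.

(2) Let $b,b'$ be the second components of $P,P'$, and let $d\ge1$. Apply (3.2) to the product of the $q^{d_1}$-term and the $q^{d-d_1}$-term, and substitute $\mu=\lambda-d_1z$. The result is the residue at $\mu=-d_1z$ of

$$\int_Vb(\mu,-z)\,b'(\mu+dz,z)\,\frac{\prod_{c=1}^{d-1}(-\mu-cz)\prod_a\prod_{c=0}^{m_ad}(\ell_a+m_a\mu+cz)}{\prod_{c=0}^de_V(\mu+cz)}.$$

Summing over $0\le d_1\le d$ covers all poles. So the coefficient of $q^d$ in the pairing is the coefficient of $\mu^{-1}$ in the expansion at $\mu=\infty$.

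By (H), the degree of the fraction in $\mu$ is independent of $d$. Its expansion coefficients are $(-C)^d$ times polynomials in $d$, since power sums of consecutive integers are polynomials in $d$. Finally, $\sum_{d\ge1}d^k(-Cq)^d\in\mathcal O$ for every $k\ge0$. ∎

By (3.5), $zq\partial_q\Phi=\Phi\Theta$, where $\Theta\xi=\operatorname{red}(\lambda\hat\xi)$ has entries in $\mathcal O[z]$ and is regular at $q=0$. Hence $q^{-h/z}\Phi$ converges for $|q|<1/C$, and $\Phi$ continues holomorphically along $q>0$.

We have $\lambda N_p=N_{p+1}-(\eta_p+f_pz)N_p$, and $\operatorname{red}(0,bN_r)$ vanishes at $x=0$ by (3.6). Therefore

$$\pi_*\Theta|_{x=0}=0,\qquad\Theta|_{x=0}\text{ has eigenvalues }-f_1z,\dots,-f_{r-1}z\text{ on }\ker\pi_*.\tag{3.7}$$

## 4. Iritani's Fourier transform in closed form

Let $l$ be the class of a line in a fibre of $\mathcal E\to V$. Let $l'$ be the class of the proper transform of $\{v\}\times\mathbb P^1$ for $v\in V$. Write $\mathcal Q^\delta$ for the Novikov monomials of $W$, and identify $Q^\beta$ with the monomial of the class $\beta$ in $X_\infty$.

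Let $J_W(\theta)$ be the equivariant $J$-function of $W$. The shift operators are given on the fixed components by

$$(\mathcal S^dJ)|_V=T_d(\lambda)\,J|_V(\lambda+dz),$$

$$(\mathcal S^dJ)|_{X_\infty}=\frac{\mathcal Q^{dl'}}{[\lambda]_d}J|_{X_\infty}(\lambda+dz),\qquad(\mathcal S^dJ)|_{\tilde X}=\frac{\mathcal Q^{-dl}}{[h-\lambda]_{-d}}J|_{\tilde X}(\lambda+dz).$$

**Theorem 4.1** (Iritani [I3, Proposition 4.1 and its proof, Corollary 4.11]). *Each $\mathcal S^dJ_W(\theta)$ lies, up to a Novikov monomial, in a tangent space of the equivariant Givental cone of $W$. In particular, its coefficients expand at $\lambda=0$ in non-localized equivariant cohomology. The series*

$$I=\sum_{d\in\mathbb Z}q^d\,\kappa\big(\overline{\mathcal S^dJ_W(\theta)}\big)$$

*is a power series in $\theta$, $q$, $\mathcal Q^l/q$ and the $\mathcal Q^\delta$ with $\delta$ effective. It lies on the untwisted cone of $\tilde X$, where the Novikov monomial of $\tilde\beta$ is $Q^{\pi_*\tilde\beta}q^{h\cdot\tilde\beta}$.*

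In the notation of [I3], our $\mathcal Q^l$, $q$ and $\mathcal S$ are $y$, $yS^{-1}$ and $y^{-1}\mathcal S$.

Call a sequence $c_d=(\alpha_d,b_d)\in A^\wedge$, $d\in\mathbb Z$, *admissible* if:

- $\alpha_d=0$ for $d>0$;
- $b_d=T_d(\lambda)\,g(\lambda+dz)$ for a single $g\in H(V)[z^{\pm1}][\lambda,(\lambda+cz)^{-1}:c\in\mathbb Z]$.

**Lemma 4.2.** *Let $(c_d)$ be admissible, with $\kappa(c_d)=0$ for $d<-k_0$, where $k_0\geq0$. Then there are $P_0,\dots,P_{k_0}\in A[z^{\pm1}]$ with*

$$\sum_dq^d\kappa(c_d)=\sum_{k=0}^{k_0}q^{-k}\mathcal F^0(P_k),\qquad\rho(P_0)=\alpha_0 .$$

*If $k_0=0$, one can take $P_0=c_0$.*

*Proof.* Suppose $k_0>0$. Choose $P\in A[z^{\pm1}]$ with $\kappa(P)=\kappa(c_{-k_0})$. The sequence $d\mapsto P^{(d+k_0)}$ is admissible, by the cocycle identity for $T_d$. Subtracting it lowers $k_0$ and leaves $\alpha_0$ unchanged. So we may assume $k_0=0$.

We show that $g(\lambda+dz)=b_d/T_d$ is regular at $\lambda=0$ for every $d$.

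- For $d=0$, this holds because $T_0=1$.
- For $d>0$, we have $b_d(0)=\alpha_d|_V=0$, and $T_d$ is $\lambda$ times a unit.
- For $d<0$, we have $b_d(h)=j^*\kappa(c_d)=0$ in $H(E)$. So $e_V$ divides $b_d$, and $T_d$ is $e_V$ times a unit.

Thus $g$ has no poles and is a polynomial. Take $P_0=(\alpha_0,g)=c_0$. ∎

Let $\Delta$ be the monoid of effective classes of $W$ of degree zero over $\mathbb P^1$. In $I$, set to zero all monomials of positive degree over $\mathbb P^1$. Restrict $\theta$ to a graded subspace of $H_{\mathbb C^*}(W)$ that contains $1$ and maps isomorphically onto $A_{<r}$. We identify this subspace with $A_{<r}$.

**Proposition 4.3.** *There is $\mathbf g\in H(\tilde X)\otimes\mathcal O[z^{\pm1}][[\Delta,\theta]]$ with the following properties.*

1. *$\Phi\mathbf g=\tilde M(\sigma)v$, where $\sigma$ and $v-1$ lie in the ideal $(\Delta,\theta)$ and have coefficients in $\mathcal K$ and $\mathcal K[z]$ respectively.*
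2. *The $\mathcal Q^0$-term of $\mathbf g$ is $\operatorname{red}(e^{\theta/z})$, and $z\partial_1\mathbf g=\mathbf g$, where $\partial_1$ is the derivative in the unit direction.*
3. *$\pi_*\mathbf g|_{x=0}=I_X^{\rm tw}(\rho\theta)$.*

*Proof.* Put $n_a(\delta)=(\ell_a-m_a[\mathcal E])\cdot\delta$. Every $\delta\in\Delta$ is a sum of classes of invariant irreducible curves. Each such curve lies in $X_\infty$, $V$ or $\tilde X$, or has class $l$. In these four cases $n_a$ is the degree of $L_a$, of $L_a$, of $\tilde L_a$, or is $m_a$. So $n_a\ge0$ on $\Delta$.

The additive function $\mathcal Q^\delta q^d\mapsto n_a(\delta)+m_ad$ is therefore nonnegative on the generators $\mathcal Q^\delta$, $q$ and $\mathcal Q^l/q$. It extends the degree of $\tilde L_a$. Let $k_\delta$ be the largest $k$ such that $m_ak\le n_a(\delta)$ for all $a$. Then only powers $q^d$ with $d\ge-k_\delta$ occur in the $\mathcal Q^\delta$-term of $I$.

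Fix $\delta\in\Delta$ and a monomial in $\theta$, and let $c_d=(\alpha_d,b_d)$ be the corresponding coefficient of $\overline{\mathcal S^dJ_W}$. This sequence is admissible:

- All normal weights in $W$ are $\pm1$. By virtual localization, the coefficients of $J_W|_V$ have poles only at $\lambda\in z\mathbb Z$.
- The class $l'$ has positive degree over $\mathbb P^1$, so $\alpha_d=0$ for $d>0$.

A stable map of class $\delta$ that meets $X_\infty$ lies in $X_\infty$, and near $X_\infty$ the space $W$ is a product. Hence $\alpha_0$ is the corresponding coefficient of $J_X(\rho\theta)$. Lemma 4.2 now gives elements $P_k$ for $0\le k\le k_\delta$.

Apply Lemma 2.2 to $I$, giving $\theta$ degree zero for each $n_a$, and multiply by $q^{h/z}$. Since $[w]_{d+k}=[w]_d[w+dz]_k$, our coefficient becomes

$$\sum_{k=0}^{k_\delta}x^k\,\mathcal F\Big(P_k\prod_a[\ell_a+m_a\lambda]_{n_a(\delta)-m_ak}\Big).$$

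All the subscripts are nonnegative. By Lemma 3.1(1), the whole series has the form $\Phi\mathbf g$ with $\mathbf g$ defined over $\mathcal O[z^{\pm1}]$, and (3) holds. Statement (2) follows from $k_\delta=0$ for $\delta=0$, and from the string equation.

By Lemma 2.2, $q^{-h/z}\Phi\mathbf g$ lies on the twisted cone with extremal Novikov variable $q$. Modulo $(\Delta,\theta)$ it equals $q^{-h/z}\mathcal F(1)$. By (3.5), its parameter there is $(t(q)-\log q)h$, and $v=1$ there. The divisor equation absorbs this parameter into the substitution $y=e^{t(q)}$. This gives (1). ∎

## 5. Rationality

Let $\mathbf G=z\partial_\theta\mathbf g$ be the Jacobian matrix of $\mathbf g$. Differentiating Proposition 4.3(1) gives

$$\Phi\mathbf G=\tilde M(\sigma(\theta))\cdot(\text{a matrix with coefficients in }\mathcal K[z]).\tag{5.1}$$

The constant term of $\mathbf G$ is the isomorphism $\operatorname{red}:A_{<r}[z]\to H(\tilde X)[z]$. Writing $\tilde M_0=\tilde M|_{Q=\sigma=0}$, we obtain

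$$\Phi=\tilde M_0R_0,\qquad R_0\in\operatorname{End}H(\tilde X)\otimes\mathbb C[[q]][z].$$

The matrix $R_0$ is homogeneous and invertible at $q=0$, so it is invertible over $\mathbb C[[q]][z]$. By (3.5), $\Phi\pi^*\alpha=\pi^*\alpha+O(z^{-1})$, so $R_0$ is the identity on $H_0$. Write

$$R_0=DR_1,\qquad D=R_0|_{z=0},\qquad R_1=1+O(z).$$

We now define the objects in Theorem B. By Lemma 2.1 over $\mathcal K$, factor

$$\Phi^{-1}\tilde M(\sigma)=\Psi R^{-1},\qquad\Psi=1+O(z^{-1}),\tag{5.2}$$

and define $s$ by $\Psi1=1+s/z+O(z^{-2})$. At $Q=0$ and to first order in $\sigma$, we have $\Psi=1+D^{-1}(\sigma\,\tilde\star)D/z$, and so $s=D^{-1}\sigma$. Hence $\sigma\mapsto s$ is invertible. From now on we regard $\Psi$ and $R$ as series in $Q,s$.

**Proposition 5.1.** *The coefficients of $\Psi$ lie in $\mathcal O[z^{-1}]$, and $\pi_*\Psi|_{x=0}=M(\pi_*s)\,\pi_*$.*

*Proof.* Factor $\mathbf G=\mathbf G_-\mathbf G_+$ over $\mathcal O$. By (5.1), (5.2) and uniqueness over $\mathcal K$, we have $\mathbf G_-=\Psi(s(\theta))$, where $s(\theta)=s(\sigma(\theta))$. In particular, $s(\theta)$ has coefficients in $\mathcal O$.

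By Proposition 4.3(2), $\mathbf g=\mathbf G_-\mathbf G_+1$. Comparing the terms linear in $\theta$ at $\mathcal Q=0$ shows that the linear part of $s(\theta)$ is $\operatorname{red}\theta|_{z=0}$. This is a constant isomorphism, so $s(\theta)$ is invertible over $\mathcal O[[\Delta]]$.

Thus $\Psi(s)=\mathbf G_-(\theta(s))$ has coefficients in $\mathcal O[z^{-1}]$. The monomials $Q^\beta$ remain distinct in $\mathbb C[[\Delta]]$, so the first claim follows.

By Proposition 4.3(3) and the quantum Lefschetz theorem,

$$\pi_*\mathbf G|_{x=0}=M(\tau(\theta))\,G'_+\,\rho,$$

where $G'_+$ is polynomial in $z$ with constant term $1$. Lemma 2.1 gives $\pi_*\mathbf G_-|_{x=0}=M(\tau(\theta))\pi_*$. Applying this to $1$ gives $\tau(\theta)=\pi_*s(\theta)|_{x=0}$. ∎

**Proof of Theorem B(1) and (2).** By (5.2), $\tilde MR=\Phi\Psi$. So the matrices of $z\nabla^B$ are

$$\Psi^{-1}z\partial_s\Psi,\qquad\Psi^{-1}(zq\partial_q+\Theta)\Psi,\qquad\Psi^{-1}(z\,\xi Q\partial_Q+\Theta_\xi)\Psi.$$

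Here $\xi$ is a divisor class on $X$, and $\Theta_\xi\zeta=\operatorname{red}(\xi\hat\zeta)$. These matrices, and the pairing $\langle\Phi\Psi\,\cdot,\Phi\Psi\,\cdot\rangle$, have coefficients in $\mathcal O[z^{\pm1}]$ by Lemma 3.1 and Proposition 5.1. They are polynomial in $z$ because $R^{\pm1}$ are. This proves (1).

At $x=0$ we have $\pi_*\Psi=M(\pi_*s)\pi_*$ and $\pi_*\Theta_\xi=\xi\pi_*$. The residue is $-z^{-1}\Psi^{-1}\Theta\Psi|_{x=0}$. Together with (3.7), this proves (2). ∎

## 6. Asymptotics

Let $\mathcal B$ be the ring of functions that are meromorphic near the ray $q>0$ and are $O(\log^kq)$ for some $k$ as $q\to+\infty$. Let $\mathcal I\subset\mathcal B$ be the ideal of functions that are $O(q^{-\varepsilon})$ for some $\varepsilon>0$. We write $\equiv$ for coefficientwise congruence modulo $\mathcal I$. A function holomorphic at $x=0$ is congruent to its value there.

Let $q^{\mathsf f}$ act on $H_p$ by $q^{f_p}$. By homogeneity, we may set $z=1$ in the proofs of this section.

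Let $\mathrm{Trig}_p$ be the span of the functions $e^{\pi\mathrm i(p-1-2k)u}$ for $0\le k<p$. Its elements satisfy $w(u+1)=(-1)^{p-1}w(u)$ and $w=O(e^{\pi(p-1)|\operatorname{Im}u|})$. By the Vandermonde determinant, $\mathrm{Trig}_p\to\mathbb C[u]/(u^p)$ is bijective.

**Proposition 6.1.** *The matrix $\Phi q^{\mathsf f}$ has entries in $\mathcal B$, and $\Phi\equiv U\pi_*$.*

*Proof.* Consider pairs $(\xi,w)$ with $\xi\in H(X)$, $w\in H(V)\otimes\mathrm{Trig}_r$ and $w(0)=\xi|_V$. The classes $\kappa(\xi,w)$ span $H(\tilde X)$, because they realize each basis element modulo higher weight. So it suffices to test against the functionals

$$\mathcal L(\zeta)=\int_{\tilde X}\Gamma^*_{\tilde X}\prod_a\Gamma(1+\tilde\ell_a)\,\kappa(\xi,w)\,\zeta .$$

Let $P=(\alpha,b)\in A$. Formulas (3.2) and (3.3), applied term by term, give

$$\mathcal L(\mathcal F(P))=\int_X\Gamma_X^*\prod_a\Gamma(1+\ell_a)\,\xi\alpha+\sum_{d\ge0}\operatorname*{Res}_{u=d}\Omega(u),\tag{6.1}$$

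where

$$\Omega(u)=(-1)^{r+1}q^u\int_V\Gamma_V^*\,w(u)\,b(u)\,\Gamma(u)\prod_k\Gamma(-u-\nu_k)\prod_a\Gamma(1+\ell_a+m_au).$$

Here we used the identity

$$\Gamma(\lambda)\prod_k\Gamma(-\lambda-\nu_k)\,T_d(\lambda)=(-1)^{d(r+1)}\,\Gamma(\lambda+d)\prod_k\Gamma(-\lambda-d-\nu_k),$$

whose sign is absorbed by $w(\lambda+d)=(-1)^{d(r-1)}w(\lambda)$.

The reflection formula, Stirling's formula and (H) bound $|\Omega|$ by $(Cq)^{\operatorname{Re}u}e^{-\pi|\operatorname{Im}u|}$ times a polynomial in $|u|$. This holds in any right half-plane, away from the poles. So for $0<q<1/C$ and small $\varepsilon>0$, the sum in (6.1) equals

$$-\frac1{2\pi\mathrm i}\int_{\operatorname{Re}u=-\varepsilon}\Omega(u)\,du.$$

This integral continues the sum to all $q>0$, and it lies in $\mathcal I$.

Take $P=(0,b_0N_p)$ with $b_0\in H(V)$. The linear factors of $N_p$ are absorbed by the Gamma functions. They turn $\Gamma(u)$ into $\Gamma(1+u)$, and $\Gamma(1+\ell_a+m_au)$ into $\Gamma(1+c_a+\ell_a+m_au)$ with $1+c_a\ge m_af_p$. So $\Omega$ has no poles in $-f_p<\operatorname{Re}u<0$. Moving the contour just past $-f_p$ shows that $q^{f_p}\mathcal F(P)$ has entries in $\mathcal B$.

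It remains to show that the first term on the right of (6.1) equals $\mathcal L(U\alpha)$. By (3.2), (3.3) and the reflection formula, their difference is the residue at $0$ of

$$\frac{w(u)}{\sin\pi u\,\prod_k\sin\pi(u+\nu_k)},$$

integrated over $V$ against a class independent of $u$. This function is $1$-periodic, has poles only at the integers, and decays as $|\operatorname{Im}u|\to\infty$. Its residue is therefore zero. ∎

**Proof of Theorem B(3).** The section in question is $\Psi^{-1}\Phi^{-1}\zeta$. By Proposition 5.1, it suffices to study $c=\Phi^{-1}\zeta$. These vectors are the solutions of $zx\partial_xc=\Theta c$.

If $c$ is holomorphic at $x=0$, then $\zeta=\Phi c\equiv U\pi_*c(0)$. Both sides are constant, so $\zeta=U\pi_*c(0)$.

Conversely, by (3.7), $\pi_*$ maps $\ker\Theta|_{x=0}$ isomorphically onto $H(X)$, and $kz-\Theta|_{x=0}$ is invertible for all $k\ge1$. The Frobenius method gives, for each $\xi$, a holomorphic solution with $\pi_*c(0)=\xi$. Thus

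$$\Phi^{-1}U\text{ is holomorphic at }x=0,\qquad\pi_*\Phi^{-1}U|_{x=0}=\mathrm{id}.\tag{6.2}$$

Proposition 5.1 now gives the stated value. ∎

To pass from the frame $\Phi$ to the frame $\tilde M_0$, we need lower bounds for some Wronskians. Put

$$\Lambda(u)=C^u\prod_{p=1}^{r-1}\frac{\Gamma(u+f_p)}{\Gamma(u+1)},\qquad\varphi(q,\lambda)=\sum_{d\ge0}(-1)^dq^{\lambda+d}\frac{\Lambda(\lambda+d)}{\Lambda(\lambda)}=\sum_{k\ge0}\varphi_k(q)\lambda^k .$$

Let $\mathrm{Wr}_p$ be the Wronskian of $\varphi_0,\dots,\varphi_{p-1}$ with respect to $q\partial_q$. It is a power series in $q$ with constant term $1$, and it depends only on the $m_a$.

**Lemma 6.2.** *For $1\le p\le r-1$, the function $q^{f_1+\dots+f_p}\mathrm{Wr}_p$ is a unit of $\mathcal B$.*

*Proof.* For $1\le k\le p$ put

$$w_k(u)=e^{\pi\mathrm i(p-k)u}\prod_{1\le k'<k}\sin\pi(u+f_{k'})\in\mathrm{Trig}_p,\qquad\psi_k(q)=\int_{\operatorname{Re}u=-\varepsilon}\frac{q^u\Lambda(u)w_k(u)}{\sin^p\pi u}\,du .$$

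Closing the contour to the right for small $q$ shows that $\psi_k$ is a constant linear combination of $\varphi_0,\dots,\varphi_{p-1}$.

The first pole to the left of the contour is $u=-f_k$. If $f_k<1$, its order is $\#\{k':k\le k'\le r-1,\ f_{k'}=f_k\}$. If $f_k=1$, then $\Lambda w_k$ vanishes at $-1$ to order exactly $k-1$, so the pole has order $p-k+1$. Hence

$$\psi_k=q^{-f_k}\big(\chi_k(\log q)+O(q^{-\varepsilon})\big),$$

and this expansion may be differentiated. The polynomials $\chi_k$ are nonzero, and those with the same $f_k$ have distinct degrees.

The functions $q^{-f_k}\chi_k(\log q)$ are therefore linearly independent. Their Wronskian is $q^{-f_1-\dots-f_p}\chi(\log q)$ for a nonzero polynomial $\chi$. Thus $q^{f_1+\dots+f_p}$ times the Wronskian of the $\psi_k$ is congruent to $\chi(\log q)$. The Wronskian of the $\psi_k$ is a constant multiple of $\mathrm{Wr}_p$, and the lemma follows. ∎

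Let $\mathcal K_1\subset\mathcal K$ be the ring of series with the following two properties.

- They converge on a fixed small punctured disc that contains no zero of $(1+Cq)\prod\mathrm{Wr}_p$.
- They continue meromorphically along $q>0$, with poles only at zeros of $\prod\mathrm{Wr}_p$.

By Lemma 6.2, there are finitely many such zeros on the ray. Note that $\mathcal O\subset\mathcal K_1\cap\mathcal B$.

**Proposition 6.3.** *The matrices $R_0^{\pm1}$ and $D^{\pm1}$ have entries in $\mathcal K_1[z]$. The matrices $D$ and $R_1^{\pm1}$ have entries in $\mathcal B[z]$, and*

$$D\equiv\pi^*\pi_*,\qquad\pi_*R_1\equiv\pi_* .$$

*Proof.* Put $\Phi'=\Phi q^{\mathsf f}$, $R_0'=R_0q^{\mathsf f}$ and $D'=Dq^{\mathsf f}$. The matrix $\Phi'$ does not lower weight. Modulo higher weight, it sends $\pi^*\alpha$ to $\pi^*\alpha$ plus an element of $\ker\pi_*$, and it sends

$$j_*(bh^{p-1})\longmapsto\sum_{k=0}^{r-2}j_*(bh^k)\;q^{f_p}\prod_{1\le p'<p}(q\partial_q+f_{p'})\,\varphi_k .$$

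The leading principal $p\times p$ minor of this scalar matrix is $q^{f_1+\dots+f_p}\mathrm{Wr}_p$.

Let $\Phi'_{\le k}$ be the block of $\Phi'$ on classes of degree at most $k$. By the triangularity just described, its determinant is a product of these minors. By Lemma 6.2, this is a unit of $\mathcal B$.

In the factorization $\Phi'=\tilde M_0R_0'$, the operator $\tilde M_0-1$ strictly raises degree, and $R_0'$ does not raise degree. So for $\zeta$ of degree $k$,

$$(R_0')^{-1}\zeta=(\Phi'_{\le k})^{-1}\zeta .$$

Also $\det R_0'=\det\Phi'$. These two formulas prove the claim about $\mathcal K_1$. They also show that $(R_0')^{\pm1}$, and their degree-preserving parts $(D')^{\pm1}$, have entries in $\mathcal B$ and do not lower weight.

An operator that neither raises degree nor lowers weight maps $H_p$ into $\bigoplus_{p'\le p}H_{p'}$. Therefore the block $H_p\to H_{p'}$ of

$$R_1=q^{\mathsf f}\,(D')^{-1}R_0'\,q^{-\mathsf f}$$

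vanishes unless $p'\le p$, and then it lies in $q^{f_{p'}-f_p}\mathcal B\subset\mathcal B$. For $p'=0<p$ it lies in $\mathcal I$. The same argument applies to $R_1^{-1}$.

Finally, $D=D'q^{-\mathsf f}$, and both $D$ and $R_1$ are the identity on $H_0$. The two congruences follow. ∎

## 7. Proofs of Theorem A and Corollary C

**The coordinate $y$.** We have

$$q\,t'(q)=\varphi_0=\sum_{d\ge0}(-Cq)^d\prod_p\frac{f_p(f_p+1)\cdots(f_p+d-1)}{d!}.$$

The $p$-th factor is the $d$-th moment of a probability measure on $[0,1]$: the Beta$(f_p,1-f_p)$ law, or the point mass at $1$ if $f_p=1$. So $\varphi_0=\int(1+Cqu)^{-1}d\mu(u)$ for a probability measure $\mu$ on $[0,1]$. Hence $t'>0$ on $(0,\infty)$.

By (3.5) and Proposition 6.1, $1+th/z+O(z^{-2})\equiv U1$. By (1.1), $U1=1+O(z^{-2})$. So $t\to0$ as $q\to\infty$. Thus $q\mapsto y$ is a real-analytic diffeomorphism $(0,\infty)\to(0,1)$, and $y\to1^-$ corresponds to $q\to+\infty$.

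**Continuation.** Apply Lemma 2.1 over $\mathcal K_1\cap\mathcal B$ to write $R_1\Psi=M'R'$. By (5.2),

$$(\tilde M_0^{-1}\tilde M(\sigma))\,R=R_0\Psi=(DM'D^{-1})(DR').$$

Uniqueness of the factorization gives

$$\tilde M(\sigma)=\tilde M_0\,DM'D^{-1},\qquad R=DR'.\tag{7.1}$$

Put $\varsigma=D^{-1}\sigma$, so that $M'1=1+\varsigma/z+O(z^{-2})$. The change of variables $s\mapsto\varsigma$ has coefficients in $\mathcal K_1\cap\mathcal B$, and its linear part at $Q=0$ is the identity. So it is invertible over that ring.

By (7.1) and $\tilde M_0=\Phi R_0^{-1}$, all coefficients of $y^{-h/z}\tilde M(\sigma)$ lie in $\mathcal K_1$. The same then holds for $\tilde\star_\sigma$. This proves the first assertion of Theorem A.

**Limits.** By Propositions 5.1 and 6.3, $\pi_*R_1\Psi\equiv M(\pi_*s)\pi_*$. Lemma 2.1 over $\mathcal B/\mathcal I$ gives

$$\pi_*M'\equiv M(\pi_*s)\pi_*,\qquad\pi_*R'\equiv\pi_* .$$

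It follows that $\pi_*\varsigma\equiv\pi_*s$ and $R=DR'\equiv\pi^*\pi_*$. Using (6.2), we obtain

$$\tilde M(\sigma)^{-1}U=R\,\Psi^{-1}\Phi^{-1}U\equiv\pi^*M(\pi_*s)^{-1}.\tag{7.2}$$

Differentiating (7.1) with respect to $\varsigma$ in the direction $\xi$ gives

$$D\xi\;\tilde\star_\sigma\;D\xi'=D\,(M')^{-1}(z\partial_\xi M')\,\xi'\equiv\pi^*\big(\pi_*\xi\star_{\pi_*\varsigma}\pi_*\xi'\big).\tag{7.3}$$

Now set $\varsigma=\pi^*\tau$. Since $D$ is the identity on $H_0$, this means exactly $\sigma=\pi^*\tau$. Then (7.3), with $\xi=\pi^*\alpha$ and $\xi'=\pi^*\alpha'$, is Theorem A(2). Formulas (7.2) and (1.2) give Theorem A(3).

Pair Theorem A(2) with $\pi^*\alpha_3$, use (3.4), and take coefficients in $Q$ and $\tau$. This gives Theorem A(1) for $k\ge3$. The case $\beta\ne0$, $k<3$ follows from the divisor equation with an ample class of $X$. ∎

**Proof of Corollary C.** The radical of the pairing of $\nabla^B$ is $\Psi^{-1}$ applied to the radical of $\langle\Phi\,\cdot,\Phi\,\cdot\rangle$. It is rational in $q$ by Lemma 3.1(2) and Proposition 5.1. So the ambient quotient continues as a rational connection.

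The sections $\tilde{\mathfrak s}(\pi^*F)$ are monodromy invariant by (1.2) and Theorem B(3). By (7.2), their limits at fixed $s$ are $\pi^*\mathfrak s(F)(\pi_*s)$. These span $\mathcal N$, since the Chern characters span $H(X)$.

The subspace $\tilde K$ is an ideal for $\tilde\star$. By Theorem A(2), the kernel of $H(X)\to\mathcal N$ is therefore an ideal for $\star$. So $\mathcal N$ inherits a connection, and the limit sections are flat for it.

By (3.4), $\langle\pi^*\alpha,\pi^*\alpha'\rangle=\langle\alpha,\alpha'\rangle$. Hence $\pi^*\alpha\mapsto\alpha$ defines a pairing-preserving surjection $\mathcal N\to H(X)/K$ whose kernel is the radical of $\mathcal N$. It sends the limit of $\tilde{\mathfrak s}(\pi^*F)$ to $\mathfrak s(F)$. ∎

**A check.** Take $X=\mathbb P^4$, $V$ a plane and $L_1=\mathcal O(5)$. This is the conifold transition of the quintic, with $16$ exceptional lines. On $\tilde Z$, the multiple cover formula gives

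$$\tilde M_01=y^{h/z}\big(1+16\,\mathrm{Li}_2(y)[\mathrm{line}]z^{-2}-32\,\mathrm{Li}_3(y)[\mathrm{pt}]z^{-3}\big).$$

A Chern class computation gives $U1=1+16\,\zeta(2)[\mathrm{line}]z^{-2}-32\,\zeta(3)[\mathrm{pt}]z^{-3}$. The two agree at $y=1$, as (7.2) requires.
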